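# Exact average fidelity of chaotic systems and the fate of the recovery at the Heisenberg time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the average fidelity $F=|f|^2$ for a perturbation of arbitrary strength taken from the Gaussian unitary ensemble (GUE). Exact results for this model have so far been confined to the amplitude $f$. Our formula holds for every matrix size, every nondegenerate unperturbed spectrum and every initial state. For a chaotic spectrum we take the limit of large matrices, and for an eigenstate we reduce the result to a single integral over an elementary function. The recovery at the Heisenberg time turns out to depend on the initial state. Broad wave packets inherit it from the amplitude. For an eigenstate there is no peak at or beyond the Heisenberg time, whatever the perturbation strength.

---

Peres proposed to measure the stability of quantum motion by the fidelity, the probability that a state returns to itself when it is propagated forward with one Hamiltonian and backward with a slightly different one [1]. In chaotic systems its decay on the scale of the Heisenberg time is described by random matrix theory (see Ref. [2] for a review).

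Gorin, Prosen and Seligman treated both the fidelity and its amplitude in linear response [3]. Stöckmann and Schäfer obtained the average amplitude exactly and found that it partly recovers at the Heisenberg time [4]. They left the average fidelity aside, but reported preliminary simulations in which it recovered too. The effect was later seen in a spin chain [5] and related to parametric level correlations [6], and the exact amplitude was extended to regular spectra [7].

The fidelity itself is known exactly for a doorway state, where only one row and column of the Hamiltonian are perturbed [8]. Rigorous results for deformed Wigner matrices concern times at which the levels are not yet resolved [9]. To our knowledge, the average fidelity in the model of Refs. [3,4] has not been calculated beyond linear response.

We solve this problem here for the unitary class. Equations (1), (13) and (14) give the average fidelity for any spectrum and any state. Equations (15) and (16) give the limit for a chaotic spectrum, and equations (20)–(22) the closed form for an eigenstate. Instead of supersymmetry we use an angular integral due to Eynard and Prats Ferrer [10], which we bring into a contour form of the Brézin–Hikami type [11].

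Let $H_0$ be a Hermitian $N\times N$ matrix, $N\ge2$, with distinct eigenvalues $a_n$, and let $P(x)=\prod_n(x-a_n)$. The perturbed Hamiltonian is $H=H_0+V$, where $V$ is a GUE matrix with $\langle|V_{nm}|^2\rangle=s$. For unit mean level spacing the parameters of Ref. [4] are $\epsilon=4\pi^2s$ and $\tau=t/2\pi$.

With $U=e^{iHt}$, the amplitude is $f=\langle\psi|Ue^{-iH_0t}|\psi\rangle$. We work in the eigenbasis of $H_0$ and put $\rho_n=|\langle n|\psi\rangle|^2$. Since the distribution of $V$ does not depend on the phases of the basis vectors,

$$
\langle F\rangle=\sum_{n,m}\rho_n\rho_m e^{-i(a_n-a_m)t}D_{nm}(t)+\sum_{n\ne m}\rho_n\rho_mX_{nm}(t),\tag{1}
$$

where $D_{nm}=\langle U_{nn}U_{mm}^*\rangle$ and $X_{nm}=\langle|U_{nm}|^2\rangle$.

Denote the eigenvalues and eigenprojectors of $H$ by $E_k$ and $\Pi_k$. Up to constants, $D_{nm}$ and $X_{nm}$ are the integrals of $e^{i(\lambda_1-\lambda_2)t}$ against the densities

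$$
\begin{Bmatrix}\hat D\\ \hat X\end{Bmatrix}
=\Big\langle\sum_{k\ne l}\delta(\lambda_1-E_k)\,\delta(\lambda_2-E_l)
\begin{Bmatrix}(\Pi_k)_{nn}(\Pi_l)_{mm}\\ (\Pi_k)_{nm}(\Pi_l)_{mn}\end{Bmatrix}\Big\rangle .\tag{2}
$$

At fixed $E_k$ the eigenvectors have the weight $e^{\mathrm{Tr}H_0H/s}$ relative to the Haar measure. Put $G_j=(x_j-H_0)^{-1}(y_j-H)^{-1}$. The formula of Ref. [10], for two pairs of resolvents, states that the average with this weight is

$$
\big\langle(1-s\,\mathrm{Tr}G_1)(1-s\,\mathrm{Tr}G_2)+\nu s^2\,\mathrm{Tr}G_1G_2\big\rangle
=\frac{\det[e^{a_iE_j/s}\Lambda(a_i,E_j)]}{\det[e^{a_iE_j/s}]},\tag{3}
$$

where

$$
\begin{aligned}
\Lambda(a,E)&=\frac{\Omega(a,E)}{(x_1-a)(x_2-a)(y_1-E)(y_2-E)},\\
\Omega(a,E)&=[(x_1-a)(y_1-E)-s][(x_2-a)(y_2-E)-s]+\nu s^2 .
\end{aligned}\tag{4}
$$

Here $\nu$ is either root of $\nu-1/\nu=(x_1-x_2)(y_1-y_2)/s$. Reference [10] states the formula in terms of commuting $2\times2$ matrices, which we have applied to their common eigenvector $(1,\nu)^T$.

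We take the residues of equation (3) at $x_1=a_n$, $x_2=a_m$, $y_1=E_1$, $y_2=E_2$. We then integrate over $E_3,\dots,E_N$ with the joint eigenvalue density $\Delta(E)\det[\gamma(a_i-E_j)]/[N!\,\Delta(a)]$ [11]. Here $\gamma$ is the centred Gaussian density of variance $s$, and $\Delta(a)=\prod_{i<j}(a_j-a_i)$.

For $j\ge3$ the denominators $(y_1-E_j)(y_2-E_j)$ cancel against $\Delta(E)$, and the integrals can be taken column by column. From now on $x_1=a_n$, $x_2=a_m$ and $y_j=\lambda_j$. We obtain

$$
\hat D+\nu\hat X=\frac{\mathcal D}{s^2(\lambda_1-\lambda_2)P'(x_1)P'(x_2)},\qquad
\mathcal D=\frac{\det[g_1,g_2,h_0,\dots,h_{N-3}]}{\Delta(a)} .\tag{5}
$$

Row $i$ of the determinant contains the values at $a=a_i$ of

$$
g_j(a)=\gamma(a-\lambda_j)\,\Omega(a,\lambda_j),\qquad
h_l(a)=\int dE\,\gamma(a-E)\,\Omega(a,E)E^l .
$$

Each $h_l$ is a monic polynomial of degree $l+4$.

The main step is to reduce $\mathcal D$ to a $2\times2$ determinant. We introduce

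$$
W(q)=(x_1-q)(x_2-q),\qquad \omega=x_1-x_2,\qquad \kappa=\frac{s}{\lambda_1-\lambda_2},
$$

so that $\nu-1/\nu=\omega/\kappa$. For $n=m$ we choose $\nu=1$. With $\zeta=\kappa(\nu-1)$, $r_1=x_2+\zeta$ and $r_2=x_1-\zeta$, the first two columns are

$$
g_{1,2}(p)=\pm\frac{s^2}{\kappa}\,(r_{1,2}\pm2\kappa-p)\,\gamma(p-\lambda_{1,2}).\tag{6}
$$

Multiplication by $E$ acts on $\gamma(a-E)$ as $a+s\partial_a$. Every column is therefore of the form $L\phi$, where $\phi$ is a Gaussian or a polynomial and $L=\Omega(a,a+s\partial_a)$, with the factors $x_j-a$ placed to the left. Operators of this kind, with explicit solutions, are familiar from the Calogero–Moser and Gaudin models [12]. In our case the formal adjoint of $L$ annihilates

$$
Y_j(q)=e^{(q-\lambda_j)^2/2s}\,\frac{r_j-q}{W(q)^2},\qquad j=1,2.\tag{7}
$$

To see this, write $Y_1\propto e^{(q-\lambda_1)^2/2s}u/W$ and $\xi_j=x_j-q$. The adjoint equation becomes

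$$
u''-\frac{u'}{\kappa}-\Big(\frac u{\xi_1}+\frac u{\xi_2}\Big)'+\frac{u}{\kappa\xi_1}+\frac{(1+\nu)u}{W}=0 .
$$

It is solved by $u=1/\xi_1+\nu/\xi_2=(1+\nu)(r_1-q)/W$. Exchanging the indices gives $Y_2$.

Thus $Y_jL\phi$ is a total derivative, and we have four linear functionals that vanish on all $h_l$. Two of them are

$$
\chi_j(g)=\frac{1}{i\sqrt{2\pi s}}\int dq\,Y_j(q)g(q),
$$

taken upwards along a vertical line to the right of the spectrum. The other two, $R_1$ and $R_2$, are residues of $Y_jg$, normalized below. They vanish on $g_1$ and $g_2$ as well.

Let $\tilde g_j$ be the polynomial of degree at most $N+1$ that agrees with $g_j$ modulo $PW$,

$$
\tilde g_j(q)=P(q)W(q)\oint\frac{dp}{2\pi i}\,\frac{g_j(p)}{P(p)W(p)(q-p)} .\tag{8}
$$

The contour encloses the spectrum but not $q$. Since $Y_jPW$ has no poles, $R_k(\tilde g_j)=R_k(g_j)=0$.

Now consider the determinant of the coefficients of the $N+2$ polynomials $\tilde g_1,\tilde g_2,P,qP,h_0,\dots,h_{N-3}$. Reduction modulo $P$ shows that it equals $\mathcal D$. Reduction modulo the $h_l$ turns it into the determinant of four cubic remainders, which can be evaluated with the four functionals. Hence

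$$
\mathcal D=\frac{\det[R_k(P),R_k(qP)]}{\Delta_4}\,\det[\chi_i(\tilde g_j)],\tag{9}
$$

where $\Delta_4$ is the determinant of $(\chi_1,\chi_2,R_1,R_2)$ applied to $(1,q,q^2,q^3)$.

For $n\ne m$, let $A_k(q-x_k)^{-2}+B_k(q-x_k)^{-1}$ be the principal part of $g/W^2$ at $x_k$. The residue of $Y_jg$ at $x_k$ is proportional to

$$
R_k(g)=B_k-A_k\Big[\frac1{r_j-x_k}-\frac{x_k-\lambda_j}{s}\Big].
$$

The bracket does not depend on $j$, because $r_1-x_2=x_1-r_2=\zeta$ and $r_2-x_2=x_1-r_1=\zeta/\nu$. For cubic $g$, integration by parts gives, up to multiples of the $R_k$,

$$
\chi_j(g)=\sum_k\Big[\frac{r_j-\lambda_j}{s}-\frac1{r_j-x_k}\Big]A_k .
$$

The matrix in brackets has determinant $-\omega/(\kappa s)$, and the map from the coefficients of $g$ to $(A_1,A_2,B_1,B_2)$ has determinant $-\omega^{-4}$. Thus $\Delta_4=1/(\kappa s\omega^3)$. The numerator in equation (9) is $-P'(x_1)P'(x_2)/\omega^3$, and so

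$$
\mathcal D=-\kappa s\,P'(x_1)P'(x_2)\det[\chi_i(\tilde g_j)].\tag{10}
$$

For $n=m$ we shift $a_n$ to zero and write $g=\sum_k c_kq^k$. The residue of $Y_jg$ is proportional to

$$
R_j(g)=c_2-\frac{\lambda_jc_1}{s}+\frac{(\lambda_j^2+s)c_0}{2s^2}.
$$

For cubic $g$ we have $\chi_j(g)=-c_3-c_1/s+\lambda_jc_0/(2s^2)$, up to a multiple of $R_j$. Now $\Delta_4=1/(2s\kappa^2)$ and the numerator is $-P'(0)^2/\kappa$. Equation (10) therefore acquires a factor 2, which matches $\hat D+\hat X=2\hat D$ in equation (5).

Collecting equations (5)–(10), we find that $\hat D+\nu\hat X$ for $n\neq m$, and $\hat D$ for $n=m$, are given by

$$
\prod_{j=1}^2\left[\int\frac{dq_j}{2\pi i}\oint\frac{dp_j}{2\pi i}\,
\frac{e^{[(q_j-\lambda_j)^2-(p_j-\lambda_j)^2]/2s}}{W(q_j)W(p_j)}\right]\mathcal C\,Q,
\qquad
\mathcal C=\det\left[\frac{P(q_i)}{P(p_j)(q_i-p_j)}\right]_{i,j=1}^2 .\tag{11}
$$

The polynomial $Q$ is

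$$
\begin{aligned}
Q&=(r_1-q_1)(r_1+2\kappa-p_1)(r_2-q_2)(r_2-2\kappa-p_2)\\
&=(\alpha_1+\kappa\nu\beta_1-\kappa\theta_1)(\alpha_2-\kappa\nu\beta_2+\kappa\theta_2),
\end{aligned}\tag{12}
$$

with

$$
\begin{aligned}
\alpha_1&=(q_1-a_m)(p_1-a_m),&\qquad \beta_j&=a_n+a_m-q_j-p_j,\\
\alpha_2&=(q_2-a_n)(p_2-a_n),&\qquad \theta_j&=q_j-p_j .
\end{aligned}
$$

We eliminate $\nu^2$ by $\kappa^2\nu^2=\kappa\nu\omega+\kappa^2$. For $n\ne m$ the two roots $\nu$ then separate $\hat D$ from $\hat X$. Each density is given by expression (11) with a polynomial $Q_0+\kappa Q_1+\kappa^2Q_2$.

To pass to the time domain, we multiply by $(\lambda_1-\lambda_2)^2$ and integrate against $e^{(\theta_1\lambda_1+\theta_2\lambda_2)/s}$, now with independent parameters $\theta_j$. For large $\mathrm{Re}\,\theta_j$ the $q_j$ line may be moved to $\mathrm{Re}\,q_j=\mathrm{Re}(p_j+\theta_j)$. The $\lambda_j$ integral is then a Fourier inversion. It sets $q_j=p_j+\theta_j$ and leaves a factor $s\,e^{\theta_jp_j/s+\theta_j^2/2s}$.

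What remains is a finite sum of residues, meromorphic in the $\theta_j$ and regular when both are nonreal. The transforms of the densities are entire. We may therefore continue to $\theta_1=-\theta_2=\theta\equiv ist$, where $\lambda_1-\lambda_2$ acts as $-i\partial_t$.

We thus arrive at our first result. For $t>0$, each of the functions $Z=D_{nm},X_{nm}$ obeys

$$
Z''=J[Q_0]''+is\,J[Q_1]'-s^2J[Q_2],\tag{13}
$$

where

$$
J[Q]=s^2e^{-st^2}\oint\!\!\oint\frac{dp_1\,dp_2}{(2\pi i)^2}\,
\frac{e^{it(p_1-p_2)}\;\mathcal C\,Q}{W(q_1)W(p_1)W(q_2)W(p_2)} .\tag{14}
$$

Here $q_1=p_1+\theta$ and $q_2=p_2-\theta$. The contours consist of the lines $\mathrm{Im}\,p=\pm\eta$ with $0<\eta<st/2$, and run counterclockwise around the real axis. The polynomials are listed below, with energies in the last row measured from $a_n$.

| $Z$ | $Q_0$ | $Q_1$ | $Q_2$ |
|---|---|---|---|
| $D_{nm}$, $n\ne m$ | $\alpha_1\alpha_2$ | $-\theta(\alpha_1+\alpha_2)$ | $\theta^2-\beta_1\beta_2$ |
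| $X_{nm}$, $n\ne m$ | $0$ | $\beta_1\alpha_2-\beta_2\alpha_1-\omega\beta_1\beta_2$ | $\theta(\beta_2-\beta_1)$ |
| $D_{nn}$ | $q_1q_2p_1p_2$ | $2q_1q_2(p_1-p_2)$ | $-4q_1q_2$ |

The initial values $D_{nm}(0)=1$, $D_{nm}'(0)=i\omega$ and $X_{nm}(0)=X_{nm}'(0)=0$ complete the determination of the average (1).

We now take $H_0$ from the GUE, with unit spacing at the band centre. Let the state be any superposition of $r$ eigenstates with prescribed energies $a_1,\dots,a_r$. The other levels are averaged over, and they enter only through $\mathcal C$.

For the GUE, the average of a determinant of the form $\mathcal C$, of any size up to $N$, is the determinant of the averaged entries [13]. For $N\to\infty$ these entries tend to

$$
K_0(q,p)=\frac{e^{\mp i\pi(q-p)}}{q-p},\qquad \pm\,\mathrm{Im}\,p>0 .
$$

Their jump across the real $p$ axis, divided by $2\pi i$, is the Christoffel–Darboux kernel. It tends to $S(q-p)$, where $S(x)=\sin(\pi x)/(\pi x)$.

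To fix $r$ levels, we use a determinant of size $r+2$. We take the jumps in the $r$ additional variables $p$ at $a_1,\dots,a_r$, and set the additional $q$ equal to the same values. One side becomes the $r$-level correlation function times the conditional average of $\mathcal C$. The other side becomes a bordered determinant. Hence

$$
\langle\mathcal C\rangle\to\det[K_r(q_i,p_j)],\qquad
K_r(q,p)=K_0(q,p)-\sum_{k,l=1}^rS(q-a_k)\,(\mathsf S^{-1})_{kl}\,K_0(a_l,p),\tag{15}
$$

with $\mathsf S_{kl}=S(a_k-a_l)$.

The limit may be taken under the integrals (14). The rational factor is $O(|p_1|^{-2}|p_2|^{-2})$, and on the contours

$$
\left|\frac{P(p\pm\theta)}{P(p)}\right|^2\le\exp\Big(C\sum_n|p-a_n|^{-2}\Big).
$$

The conditioned levels form a determinantal process with a Hermitian kernel and a density $\varrho$ bounded uniformly in $N$. For such a process $\langle e^{\sum_n h(a_n)}\rangle\le\exp\int(e^h-1)\varrho$ whenever $h\ge0$. The ratios thus have moments bounded uniformly in $N$ and $\mathrm{Re}\,p$, and the convergence is uniform on compact intervals of $t>0$.

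In the limit, $J[Q]$ decays like a Gaussian in $t$, as is seen by choosing $\eta=1$ for large $t$. Since $|Z|\le1$, equation (13) gives our second result,

$$
Z(t)=Z_\infty+J[Q_0](t)-is\int_t^\infty J[Q_1](t')\,dt'-s^2\int_t^\infty(t'-t)\,J[Q_2](t')\,dt' .\tag{16}
$$

The constant is fixed by $D_{nm}(0^+)=1$ and $X_{nm}(0^+)=0$. To verify that these conditions survive the limit, we differentiate the Brézin–Hikami formula [11]

$$
\langle\mathrm{Tr}\,U\rangle=\frac{e^{-st^2/2}}{\theta}\oint\frac{dp}{2\pi i}\,e^{itp}\frac{P(p+\theta)}{P(p)}
$$

with respect to $a_n$. For $N\to\infty$ this yields

$$
\langle U_{nn}\rangle e^{-ia_nt}=s\,e^{-st^2/2}\oint\frac{dp}{2\pi i}\,
\frac{e^{it(p-a_n)}K_r(p+\theta,p)}{(p-a_n)(p+\theta-a_n)} .\tag{17}
$$

On the lines $\mathrm{Im}\,p=\pm1/t$ we have $\theta K_r\to1$ uniformly as $t\to0$. Hence expression (17) tends to one, and the two conditions follow from the unitarity of $U$. For $r=1$, equation (17) is the average amplitude $\bar f_\epsilon(\tau)$ of Ref. [4].

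For an eigenstate, $r=1$ and $a_1=0$, the contour integrals can be done completely. We denote its average fidelity by $F_1(\tau)$ and put $\tilde K=(p/q)K_1$. This kernel satisfies $\tilde K(-q,-p)=-\tilde K(q,p)$. With $x_+=\max(x,0)$, it has for $\mathrm{Im}\,q<\mathrm{Im}\,p$ the representation

$$
\tilde K(q,p)=2\pi i\int_0^\infty du\,e^{-i\pi(2u-1)q}\times
\begin{cases}\min(u,1)\,e^{i\pi\max(2u-1,1)p},&\mathrm{Im}\,p>0,\\[2pt]
e^{i\pi(2u-1)p}-(1-u)_+e^{-i\pi p},&\mathrm{Im}\,p<0 .\end{cases}
$$

After the substitution $p_1\to-p_1$ this representation applies to all four entries of the determinant. Each $p$ integral is then the Fourier transform of $p^{-2}$ or $p^{-3}$. We find $J[Q_0]=I_{11}$, $isJ[Q_1]=(\epsilon/\pi)I_{12}$ and $-s^2J[Q_2]=(\epsilon/2\pi)^2I_{22}$. With primes now denoting $\tau$ derivatives,

$$
\Phi\equiv F_1''=I_{11}''+2\epsilon I_{12}'+\epsilon^2I_{22},\tag{18}
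$$

where

$$
I_{lm}=\epsilon^2\int_0^\infty\!\!\int_0^\infty du\,dv\;e^{-\epsilon\tau\xi}\,\big[d_l(u)d_m(v)-e_l(v)e_m(u)\big],\tag{19}
$$

$$
\xi=u+v+\tau-1,\quad d_l(u)=\min(u,1)\big(\tau-(1-u)_+\big)_+^l,\quad e_l(u)=\xi_+^l-(1-u)_+(\xi-u)_+^l .
$$

Integration of the bracket at fixed $\xi$ gives a piecewise polynomial in $\xi$. At each break point $\xi_c$ we expand its change in powers $(\xi-\xi_c)^k$ and replace these by $k!\,w^{k+1}$, where $w=1/(\epsilon\tau)$. This gives $I_{lm}=\epsilon^2\sum_ce^{-\epsilon\tau\xi_c}b_{lm}$, with the following coefficients, in which $\bar\tau=1-\tau$.

| Range | $\xi_c$ | $b_{11}$ | $b_{12}$ | $b_{22}$ |
|---|---|---|---|---|
| $\tau<1$ | $0$ | $-2\bar\tau w^3-8w^5$ | $-6\bar\tau w^4-4w^5-30w^6$ | $-24\bar\tau w^5-40w^6-120w^7$ |
| $\tau<1$ | $1-\tau$ | $(1-2\tau)w^4+4w^5$ | $2(1-2\tau)w^5+10w^6$ | $4(1-2\tau)w^6+24w^7$ |
| $\tau<1$ | $1$ | $0$ | $\bar\tau^2w^4+6\bar\tau w^5+10w^6$ | $4\bar\tau^2w^5+32\bar\tau w^6+72w^7$ |
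| $\tau>1$ | $\tau-1$ | $(1-2\tau)w^4-4w^5$ | $(3\tau-1)\bar\tau w^4+(8-14\tau)w^5-20w^6$ | $-4\tau\bar\tau^2w^4+4(7\tau-1)\bar\tau w^5+(36-80\tau)w^6-96w^7$ |
| $\tau>1$ | $\tau$ | $0$ | $-4\bar\tau w^5+10w^6$ | $8\bar\tau^2w^5-40\bar\tau w^6+72w^7$ |
| all $\tau$ | $\tau+1$ | $(1+2\tau)w^4+4w^5$ | $\tau(3\tau+2)w^4+(10\tau+2)w^5+10w^6$ | $4\tau^2(\tau+1)w^4+4\tau(5\tau+2)w^5+(40\tau+4)w^6+24w^7$ |

The functions $I_{11}$, $I_{11}'$ and $I_{12}$ are continuous at $\tau=1$, so no delta function appears in equation (18). The first row cancels from it identically. The other rows give our third result,

$$
F_1(\tau)=1-\int_0^\infty\min(\tau,\sigma)\,\Phi(\sigma)\,d\sigma .\tag{20}
$$

For $\tau\le1$,

$$
\begin{aligned}
\Phi(\tau)=\Phi_+(\tau)&+\frac{e^{-\epsilon\tau(1-\tau)}}{\tau^4}\Big[(1-2\tau)^3+(1-2\tau)(8-10\tau)w+(24-32\tau)w^2+24w^3\Big]\\
&-\frac{e^{-\epsilon\tau}}{\tau^4}\Big[2\bar\tau^2+16\bar\tau w+(48-16\tau)w^2+48w^3\Big],
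\end{aligned}\tag{21}
$$

and for $\tau\ge1$,

$$
\Phi(\tau)=\Phi_+(\tau)-\Phi_+(-\tau)-\frac{e^{-\epsilon\tau^2}}{\tau^4}\Big[8(\tau^2-1)w+32\tau w^2+48w^3\Big].\tag{22}
$$

In both expressions

$$
\Phi_+(\tau)=\frac{e^{-\epsilon\tau(1+\tau)}}{\tau^4}\Big[1+2\tau+2\tau^2+(8+10\tau+4\tau^2)w+(24+16\tau)w^2+24w^3\Big],
$$

and $w$ changes sign together with $\tau$ in $\Phi_+(-\tau)$.

What becomes of the recovery? Expanding equation (22) in $z=\epsilon\tau$ gives, for $\tau\ge1$,

$$
\Phi=-\frac{2e^{-\epsilon\tau^2}}{\tau^4}\sum_{k=4,6,\dots}\frac{k-2}{k!}\,z^{k-1}
\left[2\tau^2-\frac{2k\,\tau z}{(k+1)(k+2)}+\frac{k\,z^2}{(k+1)(k+2)(k+4)}\right].\tag{23}
$$

Each bracket is a positive definite quadratic form in $\tau$ and $z$, because $k(k+4)<2(k+1)(k+2)$. Hence $\Phi<0$, and $F_1'=-\int_\tau^\infty\Phi>0$. For every $\epsilon>0$, the average fidelity of an eigenstate is therefore strictly increasing and concave from the Heisenberg time on. It has no peak at $\tau=1$ or at any later time.

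For weak perturbations the negative powers of $\epsilon$ in equation (21) cancel, leaving $\Phi=2\epsilon(1-\tau)+O(\epsilon^2)$. For $\tau\le1$ we then recover the linear response result [3],

$$
F_1=1-\epsilon\big(\tau-\tau^2+\tau^3/3\big)+O(\epsilon^2).
$$

The saturation value is the mean inverse participation ratio of the state in the perturbed eigenbasis. The leading term $-\epsilon^3\tau e^{-\epsilon\tau^2}/3$ of equation (23) adds a nonanalytic contribution to it, which no finite order of perturbation theory can produce:

$$
F_1(\infty)=1-\frac\epsilon3+\frac{\sqrt\pi}{12}\,\epsilon^{3/2}+O(\epsilon^2).\tag{24}
$$

For strong perturbations $\Phi$ is concentrated within $O(1/\epsilon)$ of $\tau=0$ and $\tau=1$. Near $\tau=0$, expansion at fixed $z$ gives

$$
\Phi=e^{-z}\Big[\epsilon^2+2\epsilon(1-z)+\tfrac1{12}z^4-\tfrac23z^3+3z^2-2z+\dots\Big].
$$

The first term is the golden rule decay, and the first moment of this part is $1-2/\epsilon+8/\epsilon^2+O(\epsilon^{-3})$. Near $\tau=1$ we have $\Phi\simeq-e^{-\epsilon|\tau-1|}$, with total weight $-2/\epsilon+8/\epsilon^2+O(\epsilon^{-3})$. For $\tau$ bounded away from zero, equation (20) thus becomes

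$$
F_1(\tau)=\Big(\frac2\epsilon-\frac8{\epsilon^2}\Big)\big[1+\min(\tau,1)\big]-\frac{e^{-\epsilon|\tau-1|}}{\epsilon^2}+O(\epsilon^{-3}).\tag{25}
$$

This is a correlation hole [14] followed by a plateau, whose leading value $4/\epsilon$ agrees with that of the doorway model [8]. At the Heisenberg time the corner between the two is rounded from below.

Broad wave packets behave differently. Take $\rho_n=\varphi(a_n/M)/M$, where $\varphi\ge0$ is continuous, compactly supported and of unit integral. The state is then normalized in the limit $M\to\infty$, which we take after $N\to\infty$. The terms $n=m$ in equation (1) are $O(1/M)$. The others involve equation (16) with $r=2$, and typically $|\omega|\sim M$.

For $|\omega|\to\infty$ the determinant (15) factorizes, so that $J[\alpha_1\alpha_2]-e^{i\omega t}\bar f_\epsilon^{\,2}\to0$ by equation (17). The terms with $Q_1$ and $Q_2$ are $O(1/|\omega|)$. The constants $Z_\infty$ tend to zero, since the limit $t\to0$ in equation (17) is uniform for large $|\omega|$. Hence $e^{-i\omega t}D_{nm}\to\bar f_\epsilon^{\,2}$ and $X_{nm}\to0$, which gives

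$$
\langle F\rangle\to\bar f_\epsilon(\tau)^2\qquad(M\to\infty).\tag{26}
$$

Broad packets thus show the recovery, in line with the simulations mentioned in Ref. [4]. For large $\epsilon$ its height at $\tau=1$ is $4/\epsilon^4$.

In the diffraction picture of Ref. [4], the squared average amplitude plays the role of the Bragg peak, while the fidelity also contains the diffuse intensity. For a single eigenstate the diffuse part is of order $1/\epsilon$ and hides the peak. In a broad packet it averages out. Equations (1) and (16) describe all superpositions between these extremes.

The calculation is restricted to broken time-reversal symmetry, since it rests on the unitary integral (3). The average fidelity in the orthogonal and symplectic classes remains open.

---

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] T. Gorin, T. Prosen, T. H. Seligman, and M. Žnidarič, Phys. Rep. **435**, 33 (2006).

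[3] T. Gorin, T. Prosen, and T. H. Seligman, New J. Phys. **6**, 20 (2004).

[4] H.-J. Stöckmann and R. Schäfer, Phys. Rev. Lett. **94**, 244101 (2005), arXiv:nlin/0409021; New J. Phys. **6**, 199 (2004).

[5] C. Pineda, R. Schäfer, T. Prosen, and T. H. Seligman, arXiv:quant-ph/0602234.

[6] H. Kohler *et al.*, Phys. Rev. Lett. **100**, 190404 (2008).

[7] H. Kohler and C. Recher, arXiv:1204.1747.

[8] H. Kohler, H.-J. Sommers, S. Åberg, and T. Guhr, arXiv:0912.3180; H. Kohler, H.-J. Sommers, and S. Åberg, arXiv:0912.3174.

[9] L. Erdős, J. Henheik, and O. Kolupaiev, arXiv:2410.08108.

[10] B. Eynard and A. Prats Ferrer, Commun. Math. Phys. **264**, 115 (2006).

[11] E. Brézin and S. Hikami, Nucl. Phys. B **479**, 697 (1996); Phys. Rev. E **55**, 4067 (1997); K. Johansson, Commun. Math. Phys. **215**, 683 (2001).

[12] G. Wilson, Invent. Math. **133**, 1 (1998); E. Mukhin, V. Tarasov, and A. Varchenko, *Bethe algebra of Gaudin model, Calogero–Moser space, and Cherednik algebra*, Int. Math. Res. Not. (2014).

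[13] J. Baik, P. Deift, and E. Strahov, arXiv:math-ph/0304016; E. Strahov and Y. V. Fyodorov, Commun. Math. Phys. **241**, 343 (2003); J. Breuer and E. Strahov, arXiv:1201.0473.

[14] L. Leviandier, M. Lombardi, R. Jost, and J. P. Pique, Phys. Rev. Lett. **56**, 2449 (1986).
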